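\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title{A short proof of the large deviation principle\\ for radial SLE$_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang, Park and Wang proved that radial $\SLE_\kappa$ satisfies a large deviation principle as $\kappa\to\infty$, with the Loewner--Kufarev energy as good rate function. We give a short proof of their theorem. Both bounds follow from It\^o's formula, the completion of a square and one Gaussian smoothing. The proof of the principle for the driving measure uses no result from large deviation theory; in particular it does not use the Donsker--Varadhan theorem.
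\end{abstract}

\section{Introduction}

Radial Schramm--Loewner evolution $\SLE_\kappa$ \cite{Sch} is a random growth process in the unit disk $\D$, directed from the boundary point $1$ to the origin. To construct it, take a standard real Brownian motion $W$, let $B^\kappa_t:=e^{iW_{\kappa t}}$, and solve
\begin{equation}\label{eq:loewner}
\partial_t g_t(z)=g_t(z)\,\frac{B^\kappa_t+g_t(z)}{B^\kappa_t-g_t(z)},\qquad g_0(z)=z\in\D .
\end{equation}
The inverses $f_t:=g_t^{-1}$ map $\D$ conformally onto a decreasing family of domains, and form the \emph{Loewner chain} of $\SLE_\kappa$. Time ranges over $[0,1]$ throughout.

When $\kappa$ is large, $B^\kappa$ moves very fast on the unit circle $S^1$, and it is best described by its space-time occupation measure
\[
\ell^\kappa(d\zeta\,dt):=\delta_{B^\kappa_t}(d\zeta)\,dt .
\]
Write $\cM_1(Y)$ for the Borel probability measures on $Y$, with the topology of weak convergence. Then $\ell^\kappa$ is a random element of
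\[
\cN:=\{\rho\in\cM_1(S^1\times[0,1]) : \text{the marginal of $\rho$ on $[0,1]$ is Lebesgue measure}\}.
\]
Each $\rho\in\cN$ can be written as $\rho_t(d\zeta)\,dt$ with $\rho_t\in\cM_1(S^1)$. We identify $S^1$ with $\R/2\pi\mathbb Z$ through $\zeta=e^{ix}$, and a prime on a function on the circle denotes $\partial_x$. For $\mu\in\cM_1(S^1)$, put
\[
I(\mu):=\frac12\int_{S^1}(\phi')^2\,dx
\quad\text{if $\mu=\phi^2\,dx$ with $\phi$ absolutely continuous,}
\]
and $I(\mu):=\infty$ if there is no such $\phi$. Passing from $\phi$ to $|\phi|$ does not change the integral, so we always take $\phi\ge0$. The \emph{Loewner--Kufarev energy} of $\rho\in\cN$ is
\[
\cE(\rho):=\int_0^1 I(\rho_t)\,dt .
\]
The purpose of this note is to give a simple proof of the following theorem of Ang, Park and Wang.

\begin{theorem}[{\cite[Theorem 1.2]{APW}}]\label{thm:main}
The sets $\{\cE\le c\}$, $c\ge 0$, are compact in $\cN$. If $C\subset\cN$ is closed and $G\subset\cN$ is open, then
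\begin{align}
\limsup_{\kappa\to\infty}\frac1\kappa\log\P[\ell^\kappa\in C]&\le-\inf_{C}\cE,\label{eq:upper}\\
\liminf_{\kappa\to\infty}\frac1\kappa\log\P[\ell^\kappa\in G]&\ge-\inf_{G}\cE.\label{eq:lower}
\end{align}
\end{theorem}

The Loewner transform $\cL$, recalled in Section~\ref{sec:loewner}, carries this statement over to $\SLE$.

\begin{corollary}[{\cite[Corollary 1.3]{APW}}]\label{cor:sle}
As $\kappa\to\infty$, the Loewner chain of radial $\SLE_\kappa$ satisfies the large deviation principle in the uniform Carath\'eodory topology, with speed $\kappa$ and good rate function $\cE\circ\cL^{-1}$.
\end{corollary}

The proof in \cite{APW}, also presented in the survey \cite{Wan}, starts from the Donsker--Varadhan theorem \cite{DV} and identifies its rate function with $I$. It applies that theorem on dyadic time intervals, joins the intervals by the Markov property, and realizes $\cN$ as a projective limit in order to use the Dawson--G\"artner theorem. A martingale convergence argument then identifies the resulting rate function with $\cE$. Earlier, Liptser \cite{Lip} and Puhalskii \cite{Puh} had obtained analogous principles for fast diffusions with confining drift in Euclidean space, coupled to a slow variable. Their proofs, in that more general setting, go through exponential tightness and subsequential large deviation principles.

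Our proof takes place directly on $\cN$. To each smooth positive density $e^{2h(x,t)}$ we attach the continuous affine functional
\begin{equation}\label{eq:J}
J_h(\rho):=-\frac12\int_{S^1\times[0,1]}\big(h''+(h')^2\big)\,d\rho ,
\end{equation}
and we prove three facts:
\begin{enumerate}
\item[(a)] $J_h\le\cE$, with equality only at the measure $e^{2h}\,dx\,dt$;
\item[(b)] $\cE=\sup_h J_h$, and every measure is a limit of measures $e^{2h}\,dx\,dt$ of no larger energy;
\item[(c)] $\E[e^{\kappa J_h(\ell^\kappa)}]$ stays between two positive constants as $\kappa$ varies.
\end{enumerate}
Since $\cN$ is compact, (b) and (c) give the upper bound. By (a), the same estimate shows that only a neighborhood of $e^{2h}\,dx\,dt$ contributes to the expectation in (c), and this is the lower bound. No time discretization, ergodic theorem or spectral theory is needed.

The ingredients have well-known sources. The functional \eqref{eq:J} is that of Donsker and Varadhan \cite{DV}, with test function $u=e^h$. Its time-dependent version and the martingale behind (c) are used for the upper bound in \cite[Lemma 5.1]{Lip}. Fact (a) is the classical ground state substitution, and deducing a lower bound from it is the exposed point argument of G\"artner, Ellis and Baldi \cite{Gar,Ell,Bal}; see \cite[Theorem 4.5.20]{DZ}. Smoothing that does not increase the energy appears in \cite[Section 3.3]{APW} and \cite[Section 5.2]{VW}. What we contribute is the way these ideas are combined: one convolution, periodic in time as well as in space, proves both parts of (b), and one estimate then proves both bounds.

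Section~\ref{sec:loewner} recalls the background on driving measures, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:comments} records some consequences.

\section{Driving measures and Loewner chains}\label{sec:loewner}

The space $\cN$ is compact and metrizable, because it is a closed subset of $\cM_1(S^1\times[0,1])$. By the disintegration theorem, each $\rho\in\cN$ equals $\rho_t(dx)\,dt$ for a Borel map $t\mapsto\rho_t\in\cM_1(S^1)$, unique up to a null set of times. The rest of this section is needed only for the statements about $\SLE$.

Let $\cS$ be the set of families $\{f_t\}_{t\in[0,1]}$ of univalent functions on $\D$ such that $f_0(z)=z$, $f_t(0)=0$, $f_t'(0)=e^{-t}$, and $f_t(\D)\subset f_s(\D)$ for $s\le t$. The \emph{uniform Carath\'eodory topology} on $\cS$ is that of locally uniform convergence on $\D\times[0,1]$. Given $\rho\in\cN$, solve
\[
\partial_t g_t(z)=g_t(z)\int_{S^1}\frac{\zeta+g_t(z)}{\zeta-g_t(z)}\,\rho_t(d\zeta),\qquad g_0(z)=z,
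\]
and set $\cL(\rho):=\{g_t^{-1}\}_{t\in[0,1]}$. By \eqref{eq:loewner}, $\cL(\ell^\kappa)$ is the Loewner chain of $\SLE_\kappa$.

\begin{theorem}[{\cite[Satz 4]{Pom}, \cite[Proposition 6.1]{MS}}]\label{thm:homeo}
The map $\cL$ is a homeomorphism from $\cN$ onto $\cS$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

Let $\cH$ be the set of smooth functions $h:\R^2\to\R$ that have period $2\pi$ in $x$ and period $1$ in $t$, and satisfy $\int_{S^1}e^{2h(x,t)}\,dx=1$ for every $t$. This set is invariant under translations of $\R^2$. Each $h\in\cH$ defines a measure
\[
\sigma_h:=e^{2h}\,dx\,dt\in\cN
\]
of finite energy and, by \eqref{eq:J}, a continuous function $J_h:\cN\to\R$.

\subsection{A variational formula for the energy}

We begin with the deterministic facts (a) and (b). The first lemma also shows that $t\mapsto I(\rho_t)$ is measurable.

\begin{lemma}\label{lem:lsc}
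The function $I$ is lower semicontinuous on $\cM_1(S^1)$.
\end{lemma}

\begin{proof}
Suppose that $\phi_n^2\,dx\to\mu$ in $\cM_1(S^1)$ and $\frac12\|\phi_n'\|_{L^2}^2\to c<\infty$. Since $\|\phi_n\|_{L^2}=1$, the sequence $(\phi_n)$ is bounded in $W^{1,2}(S^1)$. Along a subsequence it converges to some $\phi$, weakly in $W^{1,2}$ and, by Arzel\`a--Ascoli, uniformly. Hence $\mu=\phi^2\,dx$ and $I(\mu)=\frac12\|\phi'\|_{L^2}^2\le c$.
\end{proof}

\begin{lemma}\label{lem:square}
For $h\in\cH$ and $\rho\in\cN$ we have $J_h(\rho)\le\cE(\rho)$, with equality if and only if $\rho=\sigma_h$.
\end{lemma}

\begin{proof}
If $\cE(\rho)=\infty$, the inequality is strict and $\rho\neq\sigma_h$. Otherwise $\rho_t=\phi_t^2\,dx$ with $\phi_t\in W^{1,2}(S^1)$ for a.e.\ $t$. Integration by parts on the circle gives $\int h''\phi_t^2\,dx=-2\int h'\phi_t\phi_t'\,dx$, so
\[
\cE(\rho)-J_h(\rho)=\frac12\int_0^1\!\!\int_{S^1}(\phi_t'-h'\phi_t)^2\,dx\,dt\ge0 .
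\]
As $\phi_t'-h'\phi_t=e^h(e^{-h}\phi_t)'$, equality holds exactly when $e^{-h}\phi_t$ is constant in $x$ for a.e.\ $t$. The constant must be $1$, since $\phi_t^2$ and $e^{2h(\cdot,t)}$ both integrate to $1$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $\rho\in\cN$,
\begin{equation}\label{eq:var}
\cE(\rho)=\sup_{h\in\cH}J_h(\rho),
\end{equation}
and there are $h_n\in\cH$ such that $\sigma_{h_n}\to\rho$ and $\cE(\sigma_{h_n})\le\cE(\rho)$.
\end{lemma}

\begin{proof}
Regard $\rho$ as a measure on $\R^2$ with period $2\pi$ in $x$ and period $1$ in $t$. Let $q_n$ be the centered Gaussian density on $\R$ of variance $1/n$, and let $p_n(x,t):=q_n(x)q_n(t)$. The convolution $p_n*\rho$ is a smooth, positive, periodic function. Write it as $e^{2h_n}$, and let $\rho^n_t:=e^{2h_n(x,t)}\,dx$ on $S^1$. With the notation $\widehat\mu(k):=\int_{S^1} e^{ikx}\mu(dx)$, we have
\begin{equation}\label{eq:fourier}
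\widehat{\rho^n_t}(k)=e^{-k^2/(2n)}\int_\R q_n(t-s)\,\widehat{\rho_s}(k)\,ds,\qquad k\in\mathbb Z .
\end{equation}
The case $k=0$ shows that $h_n\in\cH$.

The right side of \eqref{eq:fourier} tends to $\widehat{\rho_t}(k)$ at every Lebesgue point $t$ of the bounded function $s\mapsto\widehat{\rho_s}(k)$. There are countably many $k$, so $\rho^n_t\to\rho_t$ weakly for a.e.\ $t$. Bounded convergence now gives $\sigma_{h_n}\to\rho$ in $\cN$, while Lemma~\ref{lem:lsc} and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\cE(\rho)\le\liminf_{n\to\infty}\cE(\sigma_{h_n}).
\end{equation}
On the other hand, Fubini's theorem lets us move the convolution from the measure to the test function. Using Lemma~\ref{lem:square} in the first and last steps, we get
\begin{equation}\label{eq:chain}
\cE(\sigma_{h_n})=J_{h_n}(\sigma_{h_n})=\int_{\R^2}J_{h_n(\cdot+a)}(\rho)\,p_n(a)\,da\le\sup_{h\in\cH}J_h(\rho)\le\cE(\rho).
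\end{equation}
Together, \eqref{eq:fatou} and \eqref{eq:chain} prove the lemma.
\end{proof}

\subsection{Exponential moments of the occupation measure}

The next lemma is fact (c). It is the only place where we use a property of Brownian motion.

\begin{lemma}\label{lem:ito}
Let $h\in\cH$ and $K_h:=2\|h\|_\infty+\|\partial_th\|_\infty$. For all $\kappa>0$,
\[
e^{-K_h}\le\E\big[e^{\kappa J_h(\ell^\kappa)}\big]\le e^{K_h}.
\]
\end{lemma}

\begin{proof}
The martingale $X_t:=W_{\kappa t}$ has quadratic variation $\kappa t$. Since $h'$ is bounded, Novikov's criterion gives $\E[e^Z]=1$ for
\[
Z:=\int_0^1h'(X_t,t)\,dX_t-\frac\kappa2\int_0^1h'(X_t,t)^2\,dt .
\]
By It\^o's formula,
\[
Z=\kappa J_h(\ell^\kappa)+h(X_1,1)-h(X_0,0)-\int_0^1\partial_th(X_t,t)\,dt .
\]
Thus $|Z-\kappa J_h(\ell^\kappa)|\le K_h$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:key}
Let $C\subset\cN$ be closed, and let $F:\cN\to\R$ be continuous with $F<\cE$ on $C$. Then
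\[
\lim_{\kappa\to\infty}\E\big[e^{\kappa F(\ell^\kappa)}\mathbf 1\{\ell^\kappa\in C\}\big]=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:var}, the open sets $\{J_h>F+\delta\}$, with $h\in\cH$ and $\delta>0$, cover the compact set $C$. So there are $h_1,\dots,h_m\in\cH$ and $\delta>0$ such that
\[
e^{\kappa F}\mathbf 1_C\le e^{-\kappa\delta}\sum_{j=1}^m e^{\kappa J_{h_j}}\qquad\text{for all }\kappa>0.
\]
By Lemma~\ref{lem:ito}, the expectation is at most $e^{-\kappa\delta}\sum_j e^{K_{h_j}}$.
\end{proof}

\subsection{Large deviations for $\ell^\kappa$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:var}, $\cE$ is a supremum of continuous functions. Its sub-level sets are therefore closed in $\cN$, hence compact.

\medskip\noindent\textbf{Upper bound.}
For any real $c<\inf_C\cE$, Proposition~\ref{prop:key} with $F\equiv c$ gives $e^{\kappa c}\,\P[\ell^\kappa\in C]\to0$. This proves \eqref{eq:upper}.

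\medskip\noindent\textbf{Lower bound.}
Let $\rho\in G$ have finite energy, and fix a real $c>\cE(\rho)$. Lemma~\ref{lem:smooth} provides $h\in\cH$ with $\sigma_h\in G$ and $\cE(\sigma_h)<c$. By Lemma~\ref{lem:square}, the open set $U:=G\cap\{J_h<c\}$ contains $\sigma_h$, and $J_h<\cE$ on its complement. Split the expectation in Lemma~\ref{lem:ito} according to whether $\ell^\kappa\in U$, and apply Proposition~\ref{prop:key} to $F=J_h$ and the closed set $\cN\setminus U$. This gives
\[
e^{-K_h}\le\E\big[e^{\kappa J_h(\ell^\kappa)}\big]\le e^{\kappa c}\,\P[\ell^\kappa\in G]+o(1)\qquad\text{as }\kappa\to\infty .
\]
Hence $\liminf_{\kappa\to\infty}\kappa^{-1}\log\P[\ell^\kappa\in G]\ge-c$. Letting $c\downarrow\cE(\rho)$ and optimizing over $\rho$ proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sle}]
By Theorem~\ref{thm:homeo}, $\cL$ and its inverse preserve open, closed and compact sets. So each assertion of Theorem~\ref{thm:main} transfers from $\ell^\kappa$ to $\cL(\ell^\kappa)$.
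\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item The Donsker--Varadhan theorem for Brownian motion on $S^1$, which is the input in \cite{APW}, now becomes a consequence. Let $\rho\in\cN$ have spatial marginal $\mu$. For $h\in\cH$,
\[
J_h(\mu\otimes dt)=\int_0^1J_{h(\cdot,\,\cdot+s)}(\rho)\,ds\le\cE(\rho).
\]
So \eqref{eq:var} gives $I(\mu)\le\cE(\rho)$, with equality for $\rho=\mu\otimes dt$. Since taking the marginal is continuous, $\int_0^1\delta_{B^\kappa_t}\,dt$ satisfies the large deviation principle with rate function $I$.

\item We also recover the almost sure limit of \cite[Proposition 1.1]{APW}. The energy vanishes only at the uniform measure $\lambda=(2\pi)^{-1}dx\,dt$, so its infimum over any closed set avoiding $\lambda$ is positive. By \eqref{eq:upper} and Borel--Cantelli, $\ell^n\to\lambda$ almost surely along the integers. If $\varphi$ is continuous, bounded by $1$ and $1$-Lipschitz in $t$, the formula $\int\varphi\,d\ell^\kappa=\kappa^{-1}\int_0^\kappa\varphi(W_s,s/\kappa)\,ds$ gives
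\[
\Big|\int\varphi\,d\ell^\kappa-\int\varphi\,d\ell^n\Big|\le\frac3n\qquad\text{for }n\le\kappa\le n+1 .
\]
Such functions span a dense subspace of $C(S^1\times[0,1])$. Thus $\ell^\kappa\to\lambda$, and $\cL(\ell^\kappa)\to\cL(\lambda)=\{z\mapsto e^{-t}z\}$, almost surely as $\kappa\to\infty$.

\item Compactness of the circle is used in Lemma~\ref{lem:lsc} and Proposition~\ref{prop:key}. The argument therefore does not address the question about chordal $\SLE_\infty$ raised in \cite{APW}, where the driving measures are not tight.
\end{enumerate}

\end{document}
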